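\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmmain}{Theorem}
\theoremstyle{definition}
\newtheorem*{dfn-nn}{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\RHom{\operatorname{RHom}}
\def\Coh{\operatorname{Coh}}
\def\oc{\operatorname{oc}}
\def\ind{\operatorname{ind}}
\def\genus{\operatorname{genus}}
\def\rep{\operatorname{rep}}
\def\Db{{\mathcal D}^{\mathrm b}}
\def\calO{{\mathcal O}}
\def\calT{{\mathcal T}}
\def\bbZ{{\mathbb Z}}
\def\bbP{{\mathbb P}}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\bbX{{\mathbb X}}
\def\al{\alpha}
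\def\be{\beta}
\def\de{\delta}
\def\ep{\varepsilon}
\def\Ga{\Gamma}
\def\Th{\Theta}
\def\wt{\widetilde}
\numberwithin{equation}{section}

\title[Dynkin subcategories on orbifold curves]
{Dynkin subcategories and orthogonal capacity on orbifold curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a finite group $G$ act effectively on a smooth projective complex
curve $C$. We list all Dynkin quivers, connected or not, whose derived
categories embed in the equivariant derived category of $C$. Quivers
without arrows give the largest size of a completely orthogonal
exceptional collection for every ramification type, which answers a
question of Pan. For $C/G\simeq\bbP^1$ with inertia orders $e_i$, this
size is $1+\sum_i\lfloor e_i/2\rfloor$ if all orders are odd, or if
there are at least three branch points and at most three even orders.
Otherwise it is $\sum_i\lfloor e_i/2\rfloor$. We also show that the
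derived category of a Dynkin quiver embeds in that of an arbitrary
acyclic quiver exactly when its graph is an induced subgraph.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The ground field is $\bbC$. Let $G$ be a finite group acting
effectively on a smooth connected projective curve $C$. We denote the
quotient map by $\pi:C\to Y$, the inertia orders at its branch points by
$e=(e_1,\ldots,e_b)$, and the bounded derived category of equivariant
coherent sheaves by $\Db_G(C)$. An \emph{embedding} of triangulated
categories means a $\bbC$-linear exact fully faithful functor.

Polishchuk and Van den Bergh predicted that, for an effective action
with smooth fixed quotients, the equivariant derived category has a
semiorthogonal decomposition into the derived categories of those
quotients, one for each conjugacy class \cite[Conjecture~A]{PV}. On a
curve the nonidentity classes contribute finite sets. Pan \cite{Pan}
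disproved the prediction by showing that the category of such a set
need not embed in $\Db_G(C)$. His obstruction is the following invariant.

\begin{dfn-nn}
The \emph{orthogonal capacity} $\oc(\calT)$ of a triangulated category
$\calT$ is the supremum of the integers $n$ for which there are objects
$E_1,\ldots,E_n$ with $\RHom(E_i,E_i)\simeq\bbC$ and
$\RHom(E_i,E_j)=0$ for all $i\ne j$. Such objects form a
\emph{completely orthogonal exceptional collection}.
\end{dfn-nn}

Pan computed the capacity when $\genus(Y)\geq1$, where all exceptional
sheaves are torsion. Over $\bbP^1$ there are exceptional vector bundles
as well, in general of unbounded rank. There he settled the types
$(2,\ldots,2)$ with $b\geq4$ and the types $(2,3,3)$, $(2,3,4)$,
$(2,3,5)$, and asked for the others \cite[Section~6]{Pan}. A finite set
is a quiver without arrows, so this is the first instance of Elagin's
question of which quivers are realized on a weighted projective curve
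\cite[Section~1.1]{El}. We answer the latter question for all quivers of
finite representation type.

A \emph{Dynkin graph} $\Ga$ is a finite disjoint union of diagrams of
types $A$, $D$ and $E$. Up to equivalence, the derived category
$\Db(\Ga)$ of its representations does not depend on the orientation.
For positive integers $f=(f_1,\ldots,f_b)$, let $T(f)$ be the star whose
$i$th arm has $f_i-1$ vertices besides the centre. Call $f$ a
\emph{domestic reduction} of $e$ if $f_i\leq e_i$ for all $i$ and
$\sum_i(1-1/f_i)<2$. Then $T(f)$ is a Dynkin diagram. Up to order and
entries equal to one, the possibilities are
\[
\begin{array}{c|c|c|c|c|c}
 f&(p,q),\ p,q\geq1&(2,2,n),\ n\geq2&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
 T(f)&A_{p+q-1}&D_{n+2}&E_6&E_7&E_8.
\end{array}
\]
Write $\wt T(f)$ for the extended diagram. With $A_k$ empty for
$k\leq0$, put
\[
 \Th_0=\coprod_{i=1}^bA_{e_i-1},
 \qquad
 \Th_f=\wt T(f)\amalg\coprod_{i=1}^bA_{e_i-f_i-1}.
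\]
The first main theorem says that these finitely many graphs account for
every embedding of a Dynkin category.

\begin{thmmain}\label{thm:main}
Let $\Ga$ be a Dynkin graph.
\begin{enumerate}
\item If $\genus(Y)\geq1$, then $\Db(\Ga)$ embeds in $\Db_G(C)$ if and
only if $\Ga$ is an induced subgraph of $\Th_0$.
\item If $Y\simeq\bbP^1$, then $\Db(\Ga)$ embeds in $\Db_G(C)$ if and
only if $\Ga$ is an induced subgraph of $\Th_0$, or of $\Th_f$ for some
domestic reduction $f$ of $e$.
\end{enumerate}
\end{thmmain}

For the Klein quartic with its full automorphism group we have
$e=(2,3,7)$ and $\Th_{(2,3,5)}=\wt E_8\amalg A_1$. Hence the type
$A_4\amalg A_4\amalg A_1$ occurs, although it is not an induced subgraph
of $T(e)$. Part (2) and its proof apply equally to any weighted
projective line.

The second main theorem is the resulting formula for the capacity.

\begin{thmmain}\label{thm:capacity}
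Suppose that $Y\simeq\bbP^1$, and let $t$ be the number of indices $i$
with $e_i$ even. Then
\[
 \oc\bigl(\Db_G(C)\bigr)=\ep+\sum_{i=1}^b\left\lfloor\frac{e_i}2\right\rfloor,
 \qquad
 \ep=\begin{cases}
 1&\text{if $t=0$, or if $t\leq3\leq b$,}\\
 0&\text{otherwise.}
 \end{cases}
\]
The maximum is attained by a collection consisting of simple torsion
sheaves and at most four line bundles.
\end{thmmain}

In particular, the tubular types $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$
singled out in \cite{Pan} have capacities $4$, $6$ and $6$. The formula
also decides when each of Pan's two Euler-form bounds is attained,
which is his second question.

The third main theorem treats path algebras. Let $\ind(\Th)$ be the
largest number of pairwise nonadjacent vertices of a graph $\Th$.

\begin{thmmain}\label{thm:quiver}
Let $Q$ be a finite acyclic quiver with underlying graph $|Q|$, and let
$\Ga$ be a Dynkin graph. Then $\Db(\Ga)$ embeds in $\Db(\rep Q)$ if and
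only if $\Ga$ is an induced subgraph of $|Q|$. In particular,
$\oc(\Db(\rep Q))=\ind(|Q|)$.
\end{thmmain}

For trees the last equality is \cite[Proposition~5.3]{Pan}. Thick
subcategories have been described for Dynkin and Euclidean quivers
\cite{IT,IPT} and for domestic weighted projective lines \cite{Cheng},
so the new content of Theorems~\ref{thm:main} and~\ref{thm:quiver} lies
mainly in wild type. There the subcategories generated by exceptional
sequences are parametrized by prefixes of a Coxeter element
\cite{IS,BWY}. These form an infinite set, and our task is to decide
which Dynkin types occur in it. Curves without orbifold points are
treated in \cite{EL}.

The proofs rest on two properties of an embedded Dynkin category. Its
Grothendieck group is a direct summand of the ambient one, and it is
spanned by real roots, by theorems of Kac and Crawley-Boevey. Tits's
averaging argument for finite subgroups of Coxeter groups moves such a
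lattice onto the lattice of a subgraph. On a weighted projective line
this argument becomes available after dividing by the class of a general
orbit. The division leaves a cyclic quotient, and a lemma of Borel and
de Siebenthal \cite{BdS} converts that quotient into the extended diagram
$\wt T(f)$. Both lattice arguments are classical, and related ones occur
in Looijenga's study of deformations of cusp singularities \cite{Lo}.
The method is confined to hereditary categories. It does not address
the higher-dimensional connected-component conjecture of
\cite[Section~3.3]{Pan}.

Section~\ref{sec:lattice} contains the two lattice lemmas, and
Section~\ref{sec:quiver} deduces Theorem~\ref{thm:quiver}.
Section~\ref{sec:curves} proves Theorem~\ref{thm:main} and applies it to
the categories of polyhedral groups. Theorem~\ref{thm:capacity} is proved
in Section~\ref{sec:capacity}. Section~\ref{sec:questions} lists what
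remains open.

\subsection*{Conventions}
Graphs are finite and have no loops, but may have multiple edges. The
diagram $\wt A_1$ is a double edge. An induced subgraph retains all edges
between its vertices, and subgraphs are considered up to isomorphism.
The Euler pairing is denoted by $\chi$, and its symmetrization by
$(x,y)=\chi(x,y)+\chi(y,x)$. A complex over a hereditary category is the
sum of its shifted cohomology objects, so an exceptional complex is a
shift of an indecomposable object.

\section{Definite sublattices of root lattices}
\label{sec:lattice}

This section involves no categories. We recall what is needed about
root systems and prove the two lemmas in the form in which we use them.

\subsection{Real roots and the Tits cone}
For a graph $\Th$, let $\bbZ\Th$ be the lattice with a basis vector
$\al_v$ for each vertex. Its symmetric form is defined by
$(\al_v,\al_v)=2$ and by taking $-(\al_u,\al_v)$ to be the number of edges
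between distinct vertices $u$ and $v$. For $\be$ of square two put
$s_\be(x)=x-(x,\be)\be$. The $s_{\al_v}$ generate the Weyl group $W$. The
$W$-translates of the $\al_v$ are the \emph{real roots}, and $s_\be\in W$
for every real root $\be$. We use the following standard facts; see
\cite[Chapters~1 and 4--6, and Proposition~3.12]{Kac}.
\begin{enumerate}
\item[(R1)] The coordinates of a root are all nonnegative or all
nonpositive. A root of positive square is real.
\item[(R2)] The union of the $W$-translates of the chamber
\[
 \{\varphi\in\Hom(\bbZ\Th,\bbR)\mid\varphi(\al_v)\geq0\text{ for all }v\}
\]
is convex. It is called the Tits cone.
\item[(R3)] The form is positive definite exactly when $\Th$ is a Dynkin
graph. In that case the roots are all the vectors of square two, so the
lattice determines the graph.
\item[(R4)] If $J$ is a connected Dynkin graph, then
$\bbZ\wt J=\bbZ J\oplus\bbZ\de$, where $\de$ spans the radical. The real
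roots are the vectors $\be+k\de$ with $\be$ a root of $J$ and $k\in\bbZ$,
that is, all the vectors of square two.
\end{enumerate}

For a Dynkin graph $\Ga$, a \emph{root embedding} is a homomorphism
$\iota:\bbZ\Ga\to\bbZ\Th$ which preserves the forms and sends every
$\al_v$ to a real root. It is injective because $\bbZ\Ga$ is definite.

\begin{lem}\label{lem:tits}
Let $\iota:\bbZ\Ga\to\bbZ\Th$ be a root embedding. There are $w\in W$ and
an induced Dynkin subgraph $J$ of $\Th$ such that $w\iota(\bbZ\Ga)$ is a
sublattice of finite index in $\bbZ J$. If the cokernel of $\iota$ is
torsion-free, then $\Ga\simeq J$.
\end{lem}
\begin{proof}
Put $\be_v=\iota(\al_v)$, and let $V$ be the real span of these roots.
The form is positive definite on $V$, so
$\bbZ\Th\otimes\bbR=V\oplus V^\perp$. The reflections $s_{\be_v}$ fix
$V^\perp$ pointwise and preserve the definite lattice $\iota(\bbZ\Ga)$.
They therefore generate a finite subgroup $W'$ of $W$.

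The interior $U$ of the Tits cone is nonempty, convex and $W$-stable.
The average of a $W'$-orbit in $U$ is thus a $W'$-fixed point of $U$.
A functional is fixed by $s_\be$ exactly when it vanishes on $\be$. Hence
$U$ meets the annihilator $N$ of $V$ in a nonempty open subset of $N$.
Each $x\in\bbZ\Th\setminus V$ defines a hyperplane in $N$, and countably
many hyperplanes cannot cover this subset. We may therefore choose
$\varphi\in U$ with
\[
 \ker(\varphi:\bbZ\Th\to\bbR)=V\cap\bbZ\Th.
\]

Take $w\in W$ such that $\varphi'=\varphi\circ w^{-1}$ lies in the
chamber. Let $J$ be the subgraph induced on the vertices $u$ with
$\varphi'(\al_u)=0$. The choice of $\varphi$ gives $\bbZ J\subset wV$.
Conversely, each $w\be_v$ is a root annihilated by $\varphi'$, so (R1)
places it in $\bbZ J$. Thus $wV=\bbZ J\otimes\bbR$. It follows that the
index is finite and, by (R3), that $J$ is a Dynkin graph. If the cokernel
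of $\iota$ is torsion-free, the index is one, and (R3) gives
$\Ga\simeq J$.
\end{proof}

\subsection{Sublattices with cyclic quotient}
The next statement is a form of the result of \cite{BdS}. It follows by
applying Lemma~\ref{lem:tits} to an extended diagram.

\begin{lem}\label{lem:cyclic}
Let $J$ be a Dynkin graph with components $J_1,\ldots,J_k$, and let
$\iota:\bbZ\Ga\to\bbZ J$ be a root embedding with finite cyclic cokernel.
Then $\Ga=\Ga_1\amalg\cdots\amalg\Ga_k$, where $\Ga_l$ is obtained from
$\wt J_l$ by deleting one vertex. If $J_l$ has type $A$, then
$\Ga_l\simeq J_l$.
\end{lem}
\begin{proof}
Every root of $J$ lies in a single $\bbZ J_l$. Sorting the vertices of
$\Ga$ accordingly gives a disjoint union $\Ga=\coprod_l\Ga_l$. The
cokernel of $\iota$ is the direct sum of the cokernels of the maps
$\bbZ\Ga_l\to\bbZ J_l$, so each of these is finite cyclic. We may thus
assume that $J$ is connected.

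Embed the cokernel in $\bbR/\bbZ$ and lift the resulting character to a
homomorphism $\psi:\bbZ J\to\bbR$. Then
$\iota(\bbZ\Ga)=\psi^{-1}(\bbZ)$. By (R4), the formula
\[
 \iota'(x)=\iota(x)+\psi(\iota(x))\,\de
\]
defines a root embedding into $\bbZ\wt J$. Its image is the kernel of the
real-valued homomorphism $y+m\de\mapsto\psi(y)-m$, so its cokernel is
torsion-free. By Lemma~\ref{lem:tits}, $\Ga$ is an induced subgraph of
$\wt J$. It has as many vertices as $J$, so exactly one vertex is
missing. Finally, deleting any vertex of $\wt A_n$ leaves $A_n$.
\end{proof}

\section{Embeddings for acyclic quivers}
\label{sec:quiver}

For an acyclic quiver $Q$, dimension vectors identify
$K_0(\Db(\rep Q))$ and its symmetrized Euler form with the lattice
$\bbZ|Q|$. The vector $\al_v$ is the class of the simple representation
at $v$, which is exceptional. This applies in particular to $\Db(\Ga)$.

\begin{lem}\label{lem:split}
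Let $\calT$ be a triangulated category with finite-dimensional total
Ext spaces, and let $F:\Db(\Ga)\to\calT$ be an embedding. Then
$F_*:\bbZ\Ga\to K_0(\calT)$ preserves the symmetric forms, sends each
$\al_v$ to the class of an exceptional object, and has a left inverse.
\end{lem}
\begin{proof}
The first two assertions follow at once from full faithfulness. For a
suitable order of the vertices, the matrix of $\chi$ on $\bbZ\Ga$ is
unitriangular. Hence each $y\in K_0(\calT)$ determines a unique
$r(y)\in\bbZ\Ga$ such that $\chi(x,r(y))=\chi(F_*x,y)$ for all $x$. The
map $r$ is additive, and $rF_*$ is the identity because $F_*$ preserves
$\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
Kac's theorem \cite{Kac80} states that the dimension vectors of the
indecomposable representations of $Q$ are the positive roots of $|Q|$.
The class of an exceptional object has square two, so it is a real root
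by (R1). By Lemma~\ref{lem:split}, an embedding of $\Db(\Ga)$ yields a
root embedding $\bbZ\Ga\to\bbZ|Q|$ with torsion-free cokernel.
Lemma~\ref{lem:tits} shows that $\Ga$ is an induced subgraph of $|Q|$.

Conversely, let $Q'$ be a full subquiver of $Q$. Extension by zero
identifies $\rep Q'$ with a Serre subcategory of $\rep Q$, so it preserves
$\Hom$ and $\Ext^1$. Higher Ext groups vanish in both categories, and the
derived functor is therefore an embedding.

If $\Ga$ consists of $n$ isolated vertices, then $\Db(\Ga)$ embeds exactly
when there is a completely orthogonal exceptional collection of length
$n$. This gives the formula for the capacity.
\end{proof}

\section{Embeddings for curve actions}
\label{sec:curves}

We begin with the Ext groups between line bundles and simple torsion
sheaves. These provide the embeddings listed in Theorem~\ref{thm:main}.
The lemmas of Section~\ref{sec:lattice} then show that the list is
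complete.

\subsection{Line bundles and simple sheaves}
Let $y_i\in Y$ be the $i$th branch point and $D_i$ the reduced orbit over
it, so that $\pi^*y_i=e_iD_i$. For $a\in\bbZ^b$ and a line bundle $N$ on
$Y$, consider the equivariant line bundle
\[
 L(a,N)=\calO_C\Bigl(\sum_ia_iD_i\Bigr)\otimes\pi^*N.
\]
A rational function on $Y$ of order $k$ at $y_i$ has order $e_ik$ along
$D_i$. Taking the invariant direct image therefore gives
\begin{equation}\label{eq:lines}
 \Ext^q_G\bigl(L(a,N),L(a',N')\bigr)
 =H^q\Bigl(Y,\,N^{-1}\otimes N'\Bigl(\sum_i
 \Bigl\lfloor\frac{a_i'-a_i}{e_i}\Bigr\rfloor y_i\Bigr)\Bigr).
\end{equation}
Composition of morphisms is multiplication of rational sections.

Put $S_{i,j}=\calO_C(jD_i)/\calO_C((j-1)D_i)$. The stabilizer of a point
of $D_i$ is cyclic and acts faithfully on the fibre of $\calO_C(D_i)$.
Hence $S_{i,j}$ depends only on $j$ modulo $e_i$, and these sheaves are the
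$e_i$ simple objects supported on $D_i$. The defining resolution of
$S_{i,j}$ gives, for $L=L(a,N)$ and with congruences modulo $e_i$,
\begin{equation}\label{eq:simples}
\begin{aligned}
 \Hom_G(L,S_{i,j})&=\bbC\ \text{ if }j\equiv a_i,\quad&
 \Ext^1_G(S_{i,j},L)&=\bbC\ \text{ if }j\equiv a_i+1,\\
 \Hom_G(S_{i,j},S_{i,k})&=\bbC\ \text{ if }j\equiv k,\quad&
 \Ext^1_G(S_{i,j},S_{i,k})&=\bbC\ \text{ if }j\equiv k+1.
\end{aligned}
\end{equation}
All other Ext groups between two simples, or between a simple and $L$,
are zero.

We also use \cite[Proposition~3.1]{Pan}: for $1\leq l,m<e_i$, the space
$\Hom_G(\calO_{lD_i},\calO_{mD_i})$ is spanned by the quotient map if
$l\geq m$ and is zero otherwise, and all higher Ext groups between these
sheaves vanish. For $k<e_i$ set
\[
 M_i(k)=\bigoplus_{l=1}^k\calO_{lD_i}\otimes\calO_C((e_i-1)D_i),
\]
which is zero if $k\leq0$. This sheaf has no higher self-extensions, and
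its endomorphism algebra is a path algebra of type $A_k$. Its composition
factors are the $S_{i,j}$ with $e_i-k\leq j\leq e_i-1$.

\subsection{Construction of the embeddings}
Suppose that an equivariant sheaf $P$ has no higher self-extensions and
that $\End_G(P)$ has finite global dimension. Then the derived tensor
product with $P$ embeds the bounded derived category of
finite-dimensional $\End_G(P)$-modules in $\Db_G(C)$.

We need two results of Geigle and Lenzing on a weighted projective line
$\bbX(f)$ with weights $f$. First, the sum of the line bundles $\calO$,
$\calO(j\vec x_i)$ for $1\leq j<f_i$, and $\calO(\vec c\,)$ is a tilting
bundle \cite[Proposition~4.1]{GL}. Its endomorphism algebra $\Lambda(f)$
is the canonical algebra. Second, if $T(f)$ is a Dynkin diagram, then
$\Db(\bbX(f))$ is the derived category of an acyclic orientation of
$\wt T(f)$ \cite[Section~5.4.1]{GL}. For $f=(p,q)$, the algebra
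$\Lambda(f)$ is already such a path algebra.

\begin{prp}\label{prop:construction}
The category $\Db(\Th_0)$ embeds in $\Db_G(C)$. If $Y\simeq\bbP^1$ and $f$
is a domestic reduction of $e$, then so does the derived category of
some acyclic orientation of $\Th_f$.
\end{prp}
\begin{proof}
For the first assertion take $P=\bigoplus_iM_i(e_i-1)$, whose summands
$M_i(e_i-1)$ have disjoint supports.

For the second, put
\[
 P'=\calO_C\oplus\bigoplus_i\bigoplus_{j=1}^{f_i-1}\calO_C(jD_i)
    \oplus\pi^*\calO(1),
 \qquad
 P''=\bigoplus_iM_i(e_i-f_i-1).
\]
Each summand of $P'$ has the form $L(a,N)$ with $0\leq a_i<f_i$. For two
such summands,
\[
 \Bigl\lfloor\frac{a_i'-a_i}{e_i}\Bigr\rfloor
 =\Bigl\lfloor\frac{a_i'-a_i}{f_i}\Bigr\rfloor,
\]
since both sides are $0$ if $a_i'\geq a_i$ and $-1$ otherwise. Let
$\bbX(f)$ have weight $f_i$ at $y_i$. Formula~\eqref{eq:lines} holds on
$\bbX(f)$ with $f_i$ in place of $e_i$. Thus $P'$ has the same Ext groups
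and compositions as the tilting bundle of $\bbX(f)$. It has no higher
self-extensions, and $\End_G(P')\simeq\Lambda(f)$.

The composition factors $S_{i,j}$ of $P''$ satisfy $f_i<j<e_i$, whereas
$a_i$ and $a_i+1$ lie between $0$ and $f_i$. By \eqref{eq:simples}, all Ext
groups between $P'$ and $P''$ vanish in both directions. So $P'\oplus P''$
has no higher self-extensions, and its endomorphism algebra is the product
of $\Lambda(f)$ with path algebras of types $A_{e_i-f_i-1}$. This product
has finite global dimension and is derived equivalent to an acyclic
orientation of $\Th_f$.
\end{proof}

\subsection{Completeness of the list}
Suppose that $Y\simeq\bbP^1$. Then $[C/G]$ is the root stack of orders
$e_i$ at the points $y_i$, so $\Coh_G(C)$ is the category of coherent
sheaves on $\bbX(e)$. Let $\de$ be the class of the structure sheaf of a
free orbit. The Grothendieck group is free on
\[
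 \de,\qquad[\calO_C],\qquad[S_{i,j}]\quad(1\leq j<e_i).
\]
We have $\chi([\calO_C],\de)=1=-\chi(\de,[\calO_C])$, and $\de$ pairs to
zero with torsion classes. Hence $\de$ lies in the radical of the
symmetric form. By \eqref{eq:simples}, the other basis vectors pair as the
vertices of $T(e)$, with $[\calO_C]$ at the centre and $[S_{i,j}]$ in the
$j$th place on the $i$th arm. Consequently
\begin{equation}\label{eq:lattice}
 K_0(\Db_G(C))=\bbZ T(e)\oplus\bbZ\de.
\end{equation}
This is the identification used by Crawley-Boevey. By his theorem
\cite[Theorem~1]{CB}, the class of an indecomposable sheaf has the form
$\be+k\de$, where $\be$ is zero or a root of $T(e)$. For an exceptional
object $(\be,\be)=2$, so $\be$ is a real root.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are sufficient by Proposition~\ref{prop:construction} and
Theorem~\ref{thm:quiver}. Conversely, let $F:\Db(\Ga)\to\Db_G(C)$ be an
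embedding.

Assume first that $\genus(Y)\geq1$. By \cite[Lemma~1.1]{Pan}, every
exceptional object is supported on one of the orbits $D_i$. Hence $F$
takes values in the full subcategory $\calT$ of complexes supported on
their union. The group $K_0(\calT)$ is free on all the $[S_{i,j}]$ with
$j\in\bbZ/e_i\bbZ$. By \eqref{eq:simples}, it is the root lattice of
$\coprod_i\wt A_{e_i-1}$, and by (R4) exceptional classes are real roots.
Lemmas~\ref{lem:split} and~\ref{lem:tits} show that $\Ga$ is an induced
subgraph of this union of cycles. Being a Dynkin graph, it omits a vertex
of each cycle. It is therefore an induced subgraph of $\Th_0$.

Now let $Y\simeq\bbP^1$. Using \eqref{eq:lattice}, write
$F_*(x)=\iota(x)+\lambda(x)\de$. By Crawley-Boevey's theorem,
$\iota:\bbZ\Ga\to\bbZ T(e)$ is a root embedding. Choose $w$ and
$J\subset T(e)$ as in Lemma~\ref{lem:tits}, and consider
\[
 \bbZ\Ga\longrightarrow\bbZ J\oplus\bbZ\de,
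 \qquad x\longmapsto w\iota(x)+\lambda(x)\de.
\]
This map is $F_*$ followed by an automorphism of \eqref{eq:lattice}, so it
has a left inverse by Lemma~\ref{lem:split}. Since $\Ga$ and $J$ have
equally many vertices, its cokernel is isomorphic to $\bbZ$. Dividing this
cokernel by the image of $\de$ gives $\bbZ J/w\iota(\bbZ\Ga)$. The latter
group is therefore cyclic, and Lemma~\ref{lem:cyclic} applies.

A component of $J$ that avoids the centre of $T(e)$ has type $A$, so it
appears unchanged in $\Ga$. If the centre is not in $J$, then
$\Ga\simeq J$ is an induced subgraph of $\Th_0$. Otherwise the component
of the centre is $T(f)$ for a domestic reduction $f$ of $e$, and the
corresponding part of $\Ga$ is an induced subgraph of $\wt T(f)$. When
$f_i<e_i$, the $f_i$th vertex of the $i$th arm is absent from $J$. So on
that arm the other components of $J$ lie among the vertices
$f_i+1,\ldots,e_i-1$, which form a path $A_{e_i-f_i-1}$. Hence $\Ga$ is an
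induced subgraph of $\Th_f$.
\end{proof}

The theorem also controls the polyhedral actions on $\bbP^1$, whose
categories are not of Dynkin type.

\begin{cor}\label{cor:polyhedral}
Let $H\subset\mathrm{PGL}_2(\bbC)$ be a noncyclic finite subgroup, with
inertia orders $h=(h_1,h_2,h_3)$ on $\bbP^1$. Then $\Db_H(\bbP^1)$ embeds
in $\Db_G(C)$ if and only if $Y\simeq\bbP^1$, $b\geq3$ and, after
renumbering the branch points, $e_i\geq h_i$ for $i=1,2,3$.
\end{cor}
\begin{proof}
The category $\Db_H(\bbP^1)$ is the derived category of the tree
$\wt T(h)$, so sufficiency follows from
Proposition~\ref{prop:construction}. If it embeds, so does $\Db(T(h))$. As
$T(h)$ is connected and not of type $A$, Theorem~\ref{thm:main} shows that
$Y\simeq\bbP^1$ and that $T(h)$ is a proper induced subgraph of $\wt T(f)$
for a domestic reduction $f$ with three entries greater than one. It
suffices to find such an $f$ that dominates $h$.

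If $h=(2,3,k)$ with $k\geq3$, then $T(h)$ has type $E$. This forces
$f=(2,3,k')$, and counting vertices gives $k'\geq k$.

Let $h=(2,2,n)$. If $f=(2,2,n')$, the same count gives $n'\geq n$. The
largest subdiagrams of type $D$ in $\wt E_6$, $\wt E_7$ and $\wt E_8$ are
$D_5$, $D_6$ and $D_8$. Thus $f=(2,3,k')$ implies $n\leq k'$ or $n=6$.
For $n=6$, apply the theorem instead to the subgraph $D_4\amalg D_4$ of
$\wt T(h)=\wt D_8$. It has eight vertices, two of them trivalent, so it
requires a reduction $(2,2,n')$ with $n'\geq6$.
\end{proof}

\section{Orthogonal capacity for rational quotients}
\label{sec:capacity}

In this section $Y\simeq\bbP^1$, and we abbreviate
$m=\sum_i\lfloor e_i/2\rfloor$.

\subsection{The formula and maximal collections}
\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Apply Theorem~\ref{thm:main} to graphs without edges. The capacity is the
largest of the numbers $\ind(\Th_0)$ and $\ind(\Th_f)$. Since
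$\ind(A_k)=\lfloor(k+1)/2\rfloor$ for $k\geq-1$, we have $\ind(\Th_0)=m$.
For the extended diagrams,
\[
 \ind(\wt A_{p+q-1})=\Bigl\lfloor\frac{p+q}2\Bigr\rfloor,
 \qquad
 \ind(\wt D_{n+2})=3+\Bigl\lfloor\frac n2\Bigr\rfloor,
\]
and the values for $\wt E_6$, $\wt E_7$, $\wt E_8$ are $4$, $5$, $5$. Thus
\[
 \ind(\wt T(f))=\ep(f)+\sum_i\lfloor f_i/2\rfloor,
\]
where $\ep(f)=1$ if all $f_i$ are odd or three of them exceed one, and
$\ep(f)=0$ otherwise. The sum
$\lfloor f_i/2\rfloor+\lfloor(e_i-f_i)/2\rfloor$ equals
$\lfloor e_i/2\rfloor-1$ when $e_i$ is even and $f_i$ is odd, and equals
$\lfloor e_i/2\rfloor$ in the other cases. Therefore
\[
 \ind(\Th_f)=m+\ep(f)-\#\{i\mid e_i\text{ is even and }f_i\text{ is odd}\}.
\]
So the capacity is $m$ or $m+1$. The larger value occurs exactly when
some domestic reduction has $\ep(f)=1$ and has $f_i$ even whenever $e_i$
is even.

If $t=0$, take $f=(1,\ldots,1)$. If $t\leq3\leq b$, choose three indices
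including all those with $e_i$ even, and put $f_i=2$ there and $f_i=1$
elsewhere. Conversely, suppose that such an $f$ exists and $t>0$. Then some
$f_i$ is even, so $\ep(f)=1$ means that exactly three entries exceed one.
These include all indices with $e_i$ even, whence $t\leq3\leq b$. This
proves the formula.

It remains to exhibit collections of the stated shape. If $\ep=0$, take
the $m$ sheaves $S_{i,j}$ with $j$ odd and $1\leq j<e_i$. If $t=0$, take
$\calO_C$ and the $m$ sheaves $S_{i,j}$ with $j$ even and $2\leq j<e_i$.
Both collections are completely orthogonal and exceptional by
\eqref{eq:lines} and \eqref{eq:simples}.

If $t\leq3\leq b$, number the branch points so that $e_i$ is odd for $i>3$.
Consider the line bundles
\[
 \calO_C(D_1),\quad\calO_C(D_2),\quad\calO_C(D_3),\quad
 \calO_C(D_1+D_2+D_3)\otimes\pi^*\calO(-1).
\]
By \eqref{eq:lines}, each is exceptional, and the Ext groups from any one
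of them to any other are $H^*(\bbP^1,\calO(-1))=0$. For $i\leq3$ add the
$\lfloor e_i/2\rfloor-1$ sheaves $S_{i,j}$ with $j$ odd and $3\leq j<e_i$.
For $i>3$ add the $\lfloor e_i/2\rfloor$ sheaves $S_{i,j}$ with $j$ even
and $2\leq j<e_i$. The four bundles have $a_i\in\{0,1\}$ for $i\leq3$ and
$a_i=0$ for $i>3$, so \eqref{eq:simples} gives complete orthogonality. The
collection has $4+(m-3)=m+1$ members.
\end{proof}

\subsection{Sharpness of the Euler-form bounds}
Put $s=\sum_i(e_i-1)$ and $\eta=2-\sum_i(1-1/e_i)$. Two upper bounds for
the capacity are given in \cite[Lemma~5.1 and Proposition~5.2]{Pan}. The
\emph{alternating bound} is $s+2-r$, where $2r$ is the rank of the form
$\chi(x,y)-\chi(y,x)$. The \emph{symmetric bound} is $s+1$ if $\eta>0$,
and $s$ if $\eta\leq0$.

\begin{cor}\label{cor:bounds}
The alternating bound equals $m+1$, so it is attained exactly when $t=0$
or $t\leq3\leq b$. The symmetric bound is attained exactly when all
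inertia orders are two and $b\ne1,2$, or when the type is $(2,2,2,3)$.
\end{cor}
\begin{proof}
Work over the rationals. For the alternating form, $[\calO_C]$ and $\de$
span a nondegenerate plane. Its orthogonal complement has a basis of
vectors $[S_{i,j}]+c_{i,j}\de$ with $1\leq j<e_i$, and these pair in the
same way as the $[S_{i,j}]$. By \eqref{eq:simples}, the $i$th arm
contributes the skew adjacency matrix of a path with $e_i-1$ vertices,
which has rank $2\lfloor(e_i-1)/2\rfloor$. Since
\[
 \sum_i\lfloor(e_i-1)/2\rfloor=s-m,
\]
we obtain $r=1+s-m$ and $s+2-r=m+1$.

If $\eta>0$, the symmetric bound is attained when $s+1=m+\ep$. This means
that all $e_i$ equal two and $\ep=1$, so that $b=0$ or $b=3$. If
$\eta\leq0$, it is attained when $s-m=\ep$. For $\ep=0$ this gives the types
$(2,\ldots,2)$ with $b\geq4$. For $\ep=1$, one order is three or four and
the others are two. Then $\eta\leq0$ forces $b\geq4$, and $t\leq3$ leaves
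exactly the type $(2,2,2,3)$.
\end{proof}

\section{Further questions}
\label{sec:questions}
Lemma~\ref{lem:tits} needs a definite lattice, and it sees only the
symmetric part of the Euler form. The following problems therefore lie
beyond the present argument.
\begin{enumerate}
\item Does Corollary~\ref{cor:polyhedral} extend to cyclic groups? More
generally, if the derived category of $\bbX(p,q)$ embeds in $\Db_G(C)$,
must $Y$ have two distinct points with inertia orders at least $p$ and
$q$? The symmetric form records only $p+q$.
\item Is there an algorithm which decides, for two acyclic quivers,
whether the derived category of the first embeds in that of the second?
\item Theorem~\ref{thm:capacity} supplies maximal collections of explicit
sheaves, as requested in Pan's third question. That question also asks
for the two-sided orthogonal of a given exceptional bundle, which we have
not determined.
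\end{enumerate}

\end{document}
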